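\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GB}{\mathbb B}
\newcommand{\GS}{\mathbb S}
\newcommand{\CO}{\mathcal O}
\newcommand{\sminus}{\smallsetminus}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title{A short proof of Oka's conjecture on irreducible plane sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Plane sextic, torus type, Alexander polynomial, triple plane,
Albanese map}
\subjclass[2020]{Primary 14H30; Secondary 14E20}

\begin{document}

\begin{abstract}
We give a short proof of Degtyarev's theorem characterizing irreducible
sextics of torus type by their Alexander polynomials and by the quotients of
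their fundamental groups. The argument uses neither the types of the singular
points nor the structure theory of triple coverings.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Oka's conjecture on the Alexander polynomial of a sextic was established by
A.~Degtyarev in~\cite{D1} and~\cite{D2}, by three different methods according
to the singularities of the curve. In this note we obtain his theorem, for
all irreducible sextics at once, from a few textbook facts.

A sextic $C\subset\PP^2$ over~$\CC$ is of \emph{torus type} if it has an
equation $p^3+q^2=0$ with $p$ a quadratic form and $q$ a cubic form. The link
between such equations and the group $G=\pi_1(\PP^2\sminus C)$ goes back to
O.~Zariski~\cite{Z}. For generic $p$ and~$q$, he found that $G$ is the reduced
braid group $\GB_3/\Delta^2\cong(\ZZ/2)*(\ZZ/3)$, where $\Delta^2$ is the full
twist.

A \emph{meridian} is an element of~$G$ conjugate to the boundary of a small
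disk transversal to~$C$ at a smooth point. If $C$ is irreducible, all
meridians are conjugate, and any one of them, $\mu$, generates
$G/K\cong\ZZ/6$, where $K=[G,G]$; see~\cite[Chapter~4]{Di}. The group
$M=K/[K,K]$ is the first homology of the cyclic $6$-fold covering of
$\PP^2\sminus C$. It is finitely generated, and conjugation by~$\mu$ defines
an automorphism~$t$ of~$M$ with $t^6=1$. The characteristic polynomial of~$t$
on $M\otimes\CC$ is the \emph{Alexander polynomial}~$\Delta_C$. Thus,
$\Delta_C\ne1$ exactly when $M$ is infinite.

M.~Oka's conjecture, see~\cite{EO}, is the implication
$(2)\Rightarrow(1)$ in the following statement.

\begin{theorem}[Main Theorem; Degtyarev~\cite{D2}]\label{th.main}
Let $C$ be an irreducible plane sextic, with arbitrary singularities. Each of
the following conditions implies the other three:
\begin{enumerate}
\item $C$ is of torus type;
\item $\Delta_C\ne1$;
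\item $G$ admits an epimorphism onto $\GB_3/\Delta^2$;
\item $G$ admits an epimorphism onto the symmetric group~$\GS_3$.
\end{enumerate}
\end{theorem}

The difficulty lies in $(4)\Rightarrow(1)$. Degtyarev proves this implication
using $K3$-surfaces and lattices if the singularities are simple, by computing
the groups if there is a quadruple point~\cite{D1}, and using trigonal curves
and root systems in~$\mathbf E_8$ in the remaining case~\cite{D2}. We deduce
it from the next theorem, in which $C$ may be reducible.

\begin{theorem}\label{th.triple}
Let $C$ be a reduced plane sextic. If there is an epimorphism $G\to\GS_3$
taking every meridian to a transposition, then $C$ is of torus type.
\end{theorem}

This statement is also known, as a consequence of classifications of triple
planes. H.~Ishida and H.~Tokunaga~\cite{IT} proved it for simple
singularities, using canonical resolutions of triple coverings.
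T.~Shirane~\cite{Sh} removed the restriction. He shows, by a computation with
Miranda's structure constants, that the Tschirnhausen bundle has no jumping
lines, applies Van de Ven's classification of uniform bundles, identifies the
coverings belonging to the two possible bundles, and refers to~\cite{IT} for
the last step. C.~Ciliberto and R.~Miranda~\cite{CM} classify the same triple
planes by their irregularity; in the irregular case they rely on Pompilj's
theorem describing, up to Cremona equivalence, the triple planes with an
irrational pencil. A different approach to $(2)\Rightarrow(1)$, through
Mordell--Weil groups and under restrictions on the singularities, is due to
J.~I.~Cogolludo-Agust\'{\i}n and A.~Libgober~\cite{CL}.

Our proof is closest to~\cite{CM}. The division into a regular and an
irregular case is the same, and the regular case is the classical construction
of a cubic surface. The map~$\delta$ to the symmetric cube of a curve, used
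below, also occurs in the proof of Pompilj's theorem given there. The
simplification comes from the observation that, in the irregular case,
\emph{the Albanese map is an isomorphism on the preimage of a line}. This
forces $\delta$ to be linear, so that the equation of~$C$ can be read off
directly. One then needs no classification of surfaces, of vector bundles, or
of irrational pencils, and no Cremona transformations.

\subsection{Contents of the paper}
In \S\ref{S.triple} we construct the triple plane and bound its first Betti
number by restricting it to one line. Theorem~\ref{th.triple} is proved in
\S\ref{S.proof}. In \S\ref{S.main} we prove the four implications that make up
Theorem~\ref{th.main}. No result of \cite{CM,CL,D1,D2,IT,Sh} is used in the
proofs; the general theorems that we need are stated where they are applied.

\section{The triple plane}\label{S.triple}

In this section and the next one, $C$ and $G\to\GS_3$ are as in
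Theorem~\ref{th.triple}. Put $U=\PP^2\sminus\Sing C$, and fix a line~$L$
meeting~$C$ at six distinct points. Note that $L\subset U$.

The action of~$\GS_3$ on three letters defines a connected three-sheeted
covering $X^\circ\to\PP^2\sminus C$. By the Grauert--Remmert
theorem~\cite{GR}, a finite covering of the complement of a plane curve
extends to a finite morphism from a normal projective surface to~$\PP^2$. Over
a small bidisk centered at a smooth point of~$C$, the monodromy is a
transposition. Hence, the extension consists there of two bidisks, mapped by
\begin{equation}\label{eq.local}
(\xi,\eta)\mapsto(\xi,\eta)\qquad\text{and}\qquad
(\xi,\eta)\mapsto(\xi^2,\eta),
\end{equation}
where $C$ is the zero set of the first coordinate. In particular, the surface
is smooth over~$U$. Resolving its singularities, we get a smooth connected
projective surface $X\supset X^\circ$ and a morphism $f\colon X\to\PP^2$,
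which is finite and flat of degree~$3$ over~$U$. Put $H=f^*L$.

\begin{lemma}\label{lem.H}
The curve~$H$ is smooth, connected, and of genus one. The homomorphism
$H_1(H;\ZZ)\to H_1(X;\ZZ)$ is onto; in particular, $b_1(X)\le2$.
\end{lemma}

\begin{proof}
Since $L$ is transversal to~$C$, the curve~$H$ is smooth by~\eqref{eq.local},
and the homomorphism $\pi_1(L\sminus C)\to G$ is onto by Zariski's theorem on
transversal lines (see~\cite{Z} or~\cite[Chapter~4]{Di}). Therefore,
$\pi_1(L\sminus C)$ permutes the three sheets transitively, and $H$ is
connected. The map $H\to L$ has degree~$3$ and six simple branch points, so
$2g(H)-2=-6+6=0$.

The groups $\pi_1(H\cap X^\circ)$ and $\pi_1(X^\circ)$ are the stabilizers of
a sheet in $\pi_1(L\sminus C)$ and in~$G$, respectively; hence, the former
maps onto the latter. In turn, $\pi_1(X^\circ)$ maps onto $\pi_1(X)$, because
$X\sminus X^\circ$ is a proper subvariety of the smooth surface~$X$. The
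composition factors through $\pi_1(H)$.
\end{proof}

\section{Proof of Theorem~\ref{th.triple}}\label{S.proof}

We need the known fact that the dual of a smooth cubic is of torus type (it
even has twelve torus structures, see~\cite{D1}). It can be checked by hand.

\begin{lemma}\label{lem.dual}
For a smooth plane cubic~$D$, there are forms $p$, $q$ of degrees $2$, $3$ on
the dual plane such that the zeros of $p^3+q^2$ are precisely the tangents
to~$D$.
\end{lemma}

\begin{proof}
Every smooth cubic can be put in Hesse's form
$y_0^3+y_1^3+y_2^3=3\lambda y_0y_1y_2$, see~\cite{AD}. Set
\[
p=uv-\lambda,\qquad q=u^3+v^3+3\lambda^2uv+1-2\lambda^3.
\]
On the line $y_2=uy_0+vy_1$, the equation of~$D$ becomes
\[
ay_0^3+3by_0^2y_1+3cy_0y_1^2+dy_1^3=0,\qquad
(a,b,c,d)=(1+u^3,\ up,\ vp,\ 1+v^3).
\]
Expanding, one finds
\begin{gather*}
ad-bc=q+2\lambda p^2,\qquad ac-b^2=p(v+\lambda u^2),\qquad
bd-c^2=p(u+\lambda v^2),\\
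(v+\lambda u^2)(u+\lambda v^2)=\lambda q+\lambda^2p^2+(1-\lambda^3)p.
\end{gather*}
Hence, the discriminant of this binary cubic is
\[
(ad-bc)^2-4(ac-b^2)(bd-c^2)=q^2+4(\lambda^3-1)p^3.
\]
This polynomial of degree six defines the dual curve in the affine chart
$(u,v)$. The dual curve, being irreducible, is the closure of its affine part.
It remains to homogenize $p$ and~$q$ and to absorb the constant into~$p$.
\end{proof}

Since $C$ is a reduced sextic, Theorem~\ref{th.triple} will follow once we
find forms $p$, $q$ of degrees $2$, $3$ such that \emph{$p^3+q^2$ vanishes on
$C\cap U$, but not identically}. By Hodge theory,
$b_1(X)=2\dim H^1(X;\CO_X)$. Thus, Lemma~\ref{lem.H} leaves two cases.

\subsection{The case $b_1(X)=0$}\label{s.regular}
Here $H^1(X;\CO_X)=0$, and there is an exact sequence
\[
0\to H^0(X;\CO_X)\to H^0(X;\CO_X(H))\to H^0(H;\CO_H(H))\to0.
\]
The last space has dimension~$3$, as $\CO_H(H)$ is a line bundle of degree~$3$
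on a curve of genus one. So the space of sections of $\CO_X(H)=f^*\CO(1)$ has
dimension~$4$.

Locally over $\PP^2\sminus C$, such a section~$z$ has three branches
$z_1,z_2,z_3$, which are local sections of~$\CO(1)$. Their elementary
symmetric functions are single valued and, since $f$ is proper, locally
bounded near~$C$. They therefore extend to forms of degrees $1$, $2$, $3$
on~$\PP^2$. The linear map $z\mapsto z_1+z_2+z_3$ goes from a space of
dimension~$4$ to one of dimension~$3$; choose $z\ne0$ in its kernel. Then the
$z_i$ are the roots of a polynomial $T^3+3pT+2q$, with $p$, $q$ forms of
degrees $2$, $3$, and
\[
\prod_{i<j}(z_i-z_j)^2=-108\,(p^3+q^2).
\]
This form vanishes on $C\cap U$, where two sheets come together. Suppose that
it vanishes identically. Then two of the branches coincide. As the monodromy
group is~$\GS_3$, analytic continuation shows that all three coincide. Their
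sum being zero, we get $z=0$, a contradiction.

\subsection{The case $b_1(X)=2$}\label{s.irregular}
Recall that the Albanese map of a smooth projective surface is a morphism
$\alpha\colon X\to A$ to an abelian variety of dimension $\frac12b_1(X)$ which
induces an epimorphism $H_1(X;\ZZ)\to H_1(A;\ZZ)$, see~\cite[I.13]{BHPV}. In
our case, $A$ is an elliptic curve. By Lemma~\ref{lem.H}, the map
$\alpha|_H\colon H\to A$ induces an epimorphism $\ZZ^2\to\ZZ^2$ in the first
homology, hence an isomorphism. A holomorphic map of complex tori being
affine, it follows that \emph{$\alpha|_H$ is an isomorphism}.

For $x\in U$, consider the effective divisor $\delta(x)=\alpha_*(f^*x)$ of
degree~$3$ on~$A$. This defines a morphism $\delta\colon U\to\Sym^3A$. Its
composition with $\Sym^3A\to\Pic^3A\cong A$ is constant, as is any rational
map from~$\PP^2$ to an elliptic curve. Thus, $\delta$ takes values in a single
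complete linear system $\Pi\cong\PP^2$. This system embeds~$A$ as a smooth
plane cubic~$D$, so that $\Pi$ is the dual plane and the divisors with a
multiple point are the tangents to~$D$.

Identify $H$ with~$A$ by means of~$\alpha$. Then the divisors $\delta(x)$,
$x\in L$, are just the fibers of $f\colon H\to L$. They form a pencil, that
is, $\delta$ maps~$L$ isomorphically onto a line in~$\Pi$. Now write
$\delta=(\delta_0:\delta_1:\delta_2)$, where the $\delta_i$ are forms of the
same degree without a common factor. They have no common zero on~$L$, since
$\delta$ is regular on $U\supset L$. Their degree is therefore that of
$(\delta|_L)^*\CO_\Pi(1)$, and so \emph{the forms~$\delta_i$ are linear}.

Take the forms on~$\Pi$ given by Lemma~\ref{lem.dual} and substitute
$\delta_0,\delta_1,\delta_2$ for the variables. We obtain forms $p$, $q$ of
degrees $2$, $3$ on~$\PP^2$ such that $p^3+q^2$ vanishes at $x\in U$ if and
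only if $\delta(x)$ has a multiple point. This is so for $x\in C\cap U$,
by~\eqref{eq.local}. It is not so for $x\in L\sminus C$, because $\alpha$ is
injective on~$H$. Theorem~\ref{th.triple} is proved. \qed

\begin{remark}
In Section~\ref{s.irregular}, the curve~$C$ is projectively equivalent to the
nine cuspidal dual of~$D$ if the $\delta_i$ are linearly independent, and is a
union of concurrent lines otherwise. For every other sextic, and in particular
for the irreducible sextics with a non-simple singular point, one is in the
case of Section~\ref{s.regular}. The second case does occur: the surface of
pairs $(y,\ell)$, where $\ell$ is a line and $y\in D\cap\ell$, is a triple
covering of the dual plane and a $\PP^1$-bundle over~$D$.
\end{remark}

\section{Proof of Theorem~\ref{th.main}}\label{S.main}

Now $C$ is irreducible, and $K$, $M$, $\mu$, $t$ are as in \S\ref{S.intro}.

\subsection{The implication $(1)\Rightarrow(3)$}
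We use the standard map defined by a torus structure, cf.~\cite[\S2]{CL}. Let
$\varphi=p^3+q^2$ be an equation of~$C$, and consider
\[
(p,q)\colon\ W=\CC^3\sminus\{\varphi=0\}\ \longrightarrow\
V=\{(a,b)\in\CC^2\mid a^3+b^2\ne0\}.
\]
Here $V$ is the space of polynomials $T^3+3aT+2b$ with distinct roots, so
$\pi_1(V)=\GB_3$. The space~$W$ is a $\CC^*$-bundle over $\PP^2\sminus C$, so
$G$ is the quotient of $\pi_1(W)$ by the loop $e^{i\theta}x$,
$0\le\theta\le2\pi$. The image $(e^{2i\theta}a,e^{3i\theta}b)$ of this loop
rotates the roots through a full turn and thus represents~$\Delta^2$. We
obtain a homomorphism $G\to\GB_3/\Delta^2$; let $\Gamma$ be its image.

The abelianization $\GB_3/\Delta^2\to\ZZ/6$ is given by the winding number of
the discriminant $a^3+b^2$ modulo~$6$. As $\varphi$ is reduced, its winding
number along a small meridian is~$1$. Hence, $\Gamma$ maps onto~$\ZZ/6$.
Since $\Gamma$ is a quotient of~$G$, its abelianization is exactly~$\ZZ/6$. By
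the Kurosh subgroup theorem~\cite[I.5.5]{Se}, any subgroup of
$(\ZZ/2)*(\ZZ/3)$ is a free product of copies of $\ZZ$, $\ZZ/2$, and~$\ZZ/3$.
The only such product with abelianization~$\ZZ/6$ is $(\ZZ/2)*(\ZZ/3)$.
Therefore, $\Gamma\cong\GB_3/\Delta^2$.

\subsection{The implication $(3)\Rightarrow(2)$}
The group~$K$ maps onto the commutator subgroup of $(\ZZ/2)*(\ZZ/3)$, which is
free of rank two. Hence, $M$ maps onto~$\ZZ^2$ and is infinite.

\subsection{The implication $(2)\Rightarrow(4)$}
This argument is taken from~\cite{D1}. Since $M$ is finitely generated and
infinite, $M/3M\ne0$. On this vector space one has
$(t-1)^3(t+1)^3=t^6-1=0$, so $M$ has a quotient~$\ZZ/3$ on which $t$ acts
as~$\pm1$. The kernel of $K\to\ZZ/3$ is then normal in~$G$, and $G$ has a
quotient~$\bar G$ of order~$18$ generated by $\ZZ/3$ and~$\mu$. If the sign
were~$+$, the group~$\bar G$ would be abelian, contrary to $G/K\cong\ZZ/6$. So
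$\mu$ inverts~$\ZZ/3$. The subgroup $\langle\mu^2\rangle\subset\bar G$ is
central, hence it meets $\ZZ/3$ trivially, and
$\bar G/\langle\mu^2\rangle\cong\GS_3$.

\subsection{The implication $(4)\Rightarrow(1)$}
An epimorphism $G\to\GS_3$ induces an epimorphism $G/K\to\ZZ/2$ of the
abelianizations. Since every meridian generates $G/K$, its image in~$\GS_3$ is
odd, that is, a transposition. Theorem~\ref{th.triple} applies, and the proof
of Theorem~\ref{th.main} is complete. \qed

\end{document}
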